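\documentclass[10pt,a4paper,fleqn]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\sm}{\leq_{sm}}
\newcommand{\up}{\uparrow_{st}}
\newcommand{\eqd}{\stackrel{\mathrm d}{=}}
\newcommand{\hX}{\textnormal{(X)}}
\newcommand{\hY}{\textnormal{(Y)}}
\newcommand{\hS}{\textnormal{(S)}}
\newcommand{\hR}{\textnormal{(R)}}

\title{Supermodular comparison of Markov tree distributions:\\
a classification of edge conditions and a rearrangement inequality}
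\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ansari and Ritter showed that an edgewise ordering of two Markov tree distributions implies their supermodular ordering if both satisfy a particular arrangement of stochastic monotonicity conditions. We extend this theorem in two ways. First, we remove all positive dependence assumptions on the smaller distribution: a two-set inequality on each edge is necessary and sufficient for every nodewise transformation of it to be dominated by a given tree of conditionally increasing copulas. Second, for every tree, we determine exactly which combinations of stochastic monotonicity, Schur order and two-set conditions on the edges imply the supermodular order. Every other combination is refuted by one of five examples on at most four nodes. As applications, we obtain explicit bounds for Markov trees with bounded maximal correlations or bounded cross ratios, and a directionally convex comparison without total positivity.

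\medskip\noindent
\textbf{Keywords } bivariate copula, distributional robustness, Markov tree distribution, maximal correlation, rearrangement inequality, Schur order, stochastic monotonicity, supermodular order
\end{abstract}

\section{Introduction}\label{sec:intro}

The distribution of an aggregate loss, of a system lifetime or of a running maximum depends on how the underlying random variables interact. The supermodular order compares such interactions. For integrable random vectors, $X\sm Y$ implies
\begin{equation}\label{eq:conseq}
\sum_n X_n\leq_{cx}\sum_n Y_n\qquad\text{and}\qquad \max_n X_n\geq_{st}\max_n Y_n ;
\end{equation}
see \cite{MSt}. In dimension two it amounts to a pointwise comparison of distribution functions \cite{Tchen}. In higher dimensions it is hard to verify, so one looks for models in which bivariate comparisons suffice.

Markov models are the natural candidates. Hu and Pan \cite{HP} compared stationary Markov chains by assuming that one kernel and the time reversal of the other are stochastically increasing (SI); see \cite{DS} for partially ordered state spaces. Ansari and R\"uschendorf \cite{AR24} treated conditionally independent factor models, that is, stars. Ansari and Ritter \cite{AR} combined both settings in a theorem for arbitrary trees, which is the most general result of this kind known to us. They showed that no single SI assumption of their theorem can be deleted. They also showed that, on a star, the SI assumptions on the smaller vector can be traded for a Schur order condition, and that this fails on a chain of four nodes.

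Two questions remain. Which other arrangements of these assumptions give a comparison? And what is needed on a general tree if the smaller vector has no positive dependence at all? Our contributions are the following.
\begin{enumerate}[1.]
\item Theorem \ref{thm:class} is a necessary and sufficient condition for a pattern of edge assumptions to imply the supermodular order. It contains the main theorem of \cite{AR} and the result for stars. Already for SI assumptions alone it gives new comparisons; see Corollary \ref{cor:SI}.
\item Theorem \ref{thm:rearr} is a rearrangement inequality on trees. The smaller Markov tree is arbitrary and may take values in general state spaces. The edge condition is both necessary and sufficient.
\item Theorem \ref{thm:dcx} replaces total positivity by conditional increasingness in the directionally convex comparison of \cite{AR}.
\item Theorem \ref{thm:robust} dominates every Markov tree with given bounds on maximal correlations or cross ratios by an explicit tree of copulas, none of which can be decreased.
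\end{enumerate}

\subsection{Main results}

Let $T=(N,E)$ be an undirected tree with at least one edge and at most countably many nodes. A \emph{leaf} is a node of degree one. Each edge $\{i,j\}$ carries two \emph{arcs}, $(i,j)$ and $(j,i)$. The arc $(i,j)$ has \emph{tail} $i$ and \emph{head} $j$. We say that $X=(X_n)_{n\in N}$ is \emph{SI along} $(i,j)$ if $X_j\up X_i$. Two arcs $(i,j)$ and $(k,l)$ on different edges \emph{diverge} if the path from $j$ to $l$ has the form
\[
j\longleftarrow i\;\text{---}\cdots\text{---}\;k\longrightarrow l ,
\]
where $i=k$ is allowed. Let $X$ and $Y$ be real-valued Markov trees on $T$. A necessary condition for $X\sm Y$ is
\begin{equation}\label{eq:edge}
(X_i,X_j)\sm (Y_i,Y_j)\quad\text{for all }\{i,j\}\in E .
\end{equation}
We write $B_{ij}$ and $C_{ij}$ for the checkerboard copulas of $(X_i,X_j)$ and $(Y_i,Y_j)$. For continuous marginals these are the unique copulas; see Section \ref{sec:prelim}. A bivariate distribution is \emph{conditionally increasing} (CI) if it is SI in both directions. We consider three assumptions on an arc $(i,j)$ and one on an edge $\{i,j\}$:
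\begin{enumerate}
\item[\hX] $X_j\up X_i$;
\item[\hY] $Y_j\up Y_i$;
\item[\hS] $P(X_j\leq t\mid X_i)\leq_{cx}P(Y_j\leq t\mid Y_i)$ for all $t\in\R$;
\item[\hR] $C_{ij}$ is CI and, for all measurable sets $A,A'$,
\begin{equation}\label{eq:twoset}
P(X_i\in A,\,X_j\in A')\leq C_{ij}\big(P(X_i\in A),P(X_j\in A')\big).
\end{equation}
\end{enumerate}
Condition \hS{} is the Schur order for conditional distributions used in \cite{AR}, written as in \cite{AF}. We call \eqref{eq:twoset} the \emph{two-set inequality}. Condition \hR{} implies \hY{} and \hS{} on both arcs of the edge. The known results read as follows.

\begin{proposition}[Known comparisons; {\cite[Theorem 1.3 and Proposition 4.2]{AR}, \cite{AR24}}]\label{prop:known}
Under \eqref{eq:edge}, each of the following implies $X\sm Y$.
\begin{enumerate}[(a)]
\item Fix a root $0$, a maximal path $\Gamma$ starting at $0$, and a child $k^*$ of $0$ that is not on $\Gamma$ if $0$ has several children. Condition \hX{} holds on all arcs directed away from the root except $(0,k^*)$. Condition \hY{} holds on all arcs directed away from the root that are not on $\Gamma$, and on all arcs directed towards the root whose tail is not a leaf.
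\item $T$ is a star, and \hY{} and \hS{} hold on all arcs leaving the center.
\end{enumerate}
Part (a) remains true if \hX{} and \hY{} are interchanged.
\end{proposition}

\begin{definition}[Pattern]
A \emph{pattern} $H=(H_X,H_Y,H_S,H_R)$ consists of three sets of arcs and a set $H_R$ of edges, such that both arcs of every edge in $H_R$ belong to $H_Y\cap H_S$. A pair $(X,Y)$ of Markov trees \emph{satisfies} $H$ if \eqref{eq:edge} holds and \hX, \hY, \hS, \hR{} hold on $H_X,H_Y,H_S,H_R$, respectively. The pattern is \emph{valid} if $X\sm Y$ for every pair that satisfies it.
\end{definition}

\begin{theorem}[Classification of valid patterns]\label{thm:class}
A pattern $H$ is valid if and only if the following three conditions hold.
\begin{enumerate}
\item[\textnormal{(T1)}] Every arc whose tail is not a leaf belongs to $H_X\cup H_Y$.
\item[\textnormal{(T2)}] Of any two diverging arcs, at least one belongs to $H_Y$.
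\item[\textnormal{(T3)}] If $(i,j)$ and $(k,l)$ diverge and neither belongs to $H_X$, then
\begin{enumerate}[(a)]
\item both belong to $H_S$,
\item every edge on the path between $i$ and $k$ belongs to $H_R$,
\item $(j,i)\in H_Y$ unless $j$ is a leaf, and $(l,k)\in H_Y$ unless $l$ is a leaf.
\end{enumerate}
\end{enumerate}
If one of these conditions fails, then there are a pair $(X,Y)$ with uniform marginals satisfying $H$ and nodes $u,v$ with $P(X_u\leq\frac12,X_v\leq\frac12)>P(Y_u\leq\frac12,Y_v\leq\frac12)$.
\end{theorem}

For SI assumptions alone the criterion becomes symmetric in $X$ and $Y$.

\begin{corollary}[All valid SI patterns]\label{cor:SI}
A pattern with $H_S=H_R=\emptyset$ is valid if and only if \textnormal{(T1)} holds and every pair of diverging arcs meets both $H_X$ and $H_Y$.

In particular, \eqref{eq:edge} implies $X\sm Y$ if both $X$ and $Y$ are SI along all arcs directed away from a common root and, for every non-leaf node $j$ with parent $i$, at least one of $X_i\up X_j$ and $Y_i\up Y_j$ holds.
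\end{corollary}

The main tool for Theorem \ref{thm:class} is the following result. It makes no monotonicity assumption on $X$, whose state spaces need not even be ordered.

\begin{theorem}[Rearrangement inequality on trees]\label{thm:rearr}
Let $X$ be a Markov tree on $T$ with values in standard Borel spaces. Let $U$ be a Markov tree on $T$ with uniform marginals and CI edge copulas $C_{ij}$. The following are equivalent.
\begin{enumerate}[(i)]
\item The two-set inequality \eqref{eq:twoset} holds on every edge.
\item For all nodes $n_1,\dots,n_m$, not necessarily distinct, and all measurable real functions $g_1,\dots,g_m$,
\[
\big(g_1(X_{n_1}),\dots,g_m(X_{n_m})\big)\sm\big(q_1(U_{n_1}),\dots,q_m(U_{n_m})\big),
\]
where $q_r$ is the quantile function of $g_r(X_{n_r})$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:main}
\begin{enumerate}[(a)]
\item Proposition \ref{prop:known} is a special case of Theorem \ref{thm:class}. In part (a), condition (T1) is immediate. The arcs outside $H_Y$ whose tail is not a leaf lie on the directed path $\Gamma$, which gives (T2). The arcs outside $H_X$ lie on the edge $\{0,k^*\}$ or are directed towards it, so (T3) is void. In part (b), any two diverging arcs start at the center and end in leaves.
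\item In Corollary \ref{cor:SI}, the choice between $X$ and $Y$ may change from edge to edge. For instance, take the chain $-3,\dots,3$ with root $0$, and assume $X_i\up X_j$ for $j=\pm1$ and $Y_i\up Y_j$ for $j=\pm2$. Then each of $X$ and $Y$ lacks an SI assumption on two arcs with non-leaf tails that point at each other. By the description in (a), Proposition \ref{prop:known} does not cover this pattern for any root, even after interchanging \hX{} and \hY.
\item Conditions (T3)(a) and (b) explain the role of stars. The Schur order suffices for non-monotone arcs that leave the same node. If two such arcs start at different nodes, the edges between them need \hR. The chain in \cite[Example 6.6]{AR} is an instance of this obstruction.
\item For a single node, Theorem \ref{thm:rearr} is the inequality of Lorentz \cite{Lorentz} and Tchen \cite{Tchen}. For Gaussian edges, \eqref{eq:twoset} is Borell's inequality \cite{Borell}. Multivariate rearrangement inequalities for radially decreasing or Gaussian kernels are given in \cite{BH,Neeman}. Their proofs use the structure of the kernel, whereas ours uses only \eqref{eq:twoset}.
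\item Theorem \ref{thm:class} classifies patterns of assumptions; it does not decide $X\sm Y$ for every individual pair. Also, the CI property is part of \hR. It cannot simply be deleted from Theorem \ref{thm:rearr}, as Example \ref{ex:2} shows, but we do not determine how far it can be weakened there.
\end{enumerate}
\end{remark}

\subsection{Structure of the paper}

Section \ref{sec:prelim} fixes notation. Section \ref{sec:dcx} treats marginals in convex order, and Section \ref{sec:robust} gives robust bounds. Section \ref{sec:ex} contains the five counterexamples, from which Appendix \ref{app:nec} derives the necessity part of Theorem \ref{thm:class}. The remaining proofs are in Appendix \ref{app:proofs}.

\section{Notation and basic dependence concepts}\label{sec:prelim}

\subsection{Markov tree distributions}

The \emph{head side} of an arc $(i,j)$ is the node set of the component containing $j$ after the edge $\{i,j\}$ is deleted. Two arcs on different edges diverge exactly when their head sides are disjoint. In that case neither tail is a leaf. An arc \emph{points away from} a subtree $S$ if its head side contains no node of $S$. Nodes and edges are regarded as subtrees.

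A family $X=(X_n)_{n\in N}$ is a \emph{Markov tree} if, for every node $n$, its restrictions to the components of $T-n$ are conditionally independent given $X_n$. The restriction $X_S$ to a subtree is again a Markov tree. On a finite tree, $X$ can be generated from $X_S$ by sampling successively, with independent noise, from the conditional laws along the arcs that point away from $S$. Every assignment of copulas to the edges defines a unique Markov tree distribution with uniform marginals; see \cite[Proposition 2.4]{AR}.

Let $q_W$ be the left-continuous quantile function of $W$, and let $\lambda$ be Lebesgue measure. For real-valued $X$, the \emph{distributional transform} \cite{Rue} is
\[
\tilde X_n=F_{X_n}(X_n-)+\zeta_n\big(F_{X_n}(X_n)-F_{X_n}(X_n-)\big),
\]
where the $\zeta_n$ are i.i.d.\ uniform and independent of $X$. Each $\tilde X_n$ is uniform, and $X_n=q_{X_n}(\tilde X_n)$ almost surely. Hence $\tilde X$ is a Markov tree whenever $X$ is. The \emph{checkerboard copula} $B_{ij}$ is the distribution function of $(\tilde X_i,\tilde X_j)$. It is obtained by bilinear interpolation from its values on the closures of the ranges of $F_{X_i}$ and $F_{X_j}$. We write $\Pi(a,b)=ab$ and $M(a,b)=\min\{a,b\}$.

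\subsection{Stochastic orderings and positive dependence}

Increasing and decreasing are meant in the weak sense. A function $f$ on $\R^d$ is \emph{supermodular} if $f(x)+f(y)\leq f(x\wedge y)+f(x\vee y)$ for all $x,y$. We write $V\sm W$ if $\E f(V)\leq\E f(W)$ for all bounded Borel supermodular $f$. For integrable vectors, $V\leq_{dcx}W$ means the same inequality for all supermodular, componentwise convex $f$ of at most linear growth. These classes generate the usual orders, and for integrable vectors $\sm$ implies $\leq_{dcx}$; see \cite[Sections 3.9 and 3.12]{MSt}. Infinite families are compared through their finite subfamilies. We use the following standard facts; see \cite{Lorentz,MS00,MSt,Tchen}.
\begin{enumerate}
\item[(F1)] Two bivariate vectors are ordered by $\sm$ if and only if they have the same marginals and pointwise ordered distribution functions.
\item[(F2)] $(W_1,\dots,W_m)\sm(q_{W_1}(\xi),\dots,q_{W_m}(\xi))$ for $\xi$ uniform on $(0,1)$.
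\item[(F3)] The order $\sm$ is preserved under mixtures and weak limits.
\end{enumerate}

We write $W\up V$ if $P(W\leq t\mid V=v)$ is decreasing in $v$ for every $t$, for a suitable version of the conditional law. If $(V,W)$ has distribution function $C$, a copula, this holds if and only if $C$ is concave in its first argument \cite[Section 5.2]{Nelsen}. So a copula is CI if and only if it is concave in each argument.

By the Hardy--Littlewood--P\'olya characterization of the convex order, under \eqref{eq:edge} condition \hS{} on $(i,j)$ is equivalent to
\begin{equation}\label{eq:HLP}
\sup_{\lambda(A)=a}P(\tilde X_i\in A,X_j\leq t)\leq\sup_{\lambda(A)=a}P(\tilde Y_i\in A,Y_j\leq t)\quad\text{for all }a\in[0,1],\ t\in\R .
\end{equation}
Under \hX{} the left supremum is attained at $A=(0,a]$, and under \hY{} so is the right one. In particular, \eqref{eq:edge} and \hX{} imply \hS. By Lemma \ref{lem:unif}(c), \hR{} implies \hS{} as well.

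\section{Marginal distributions in convex order}\label{sec:dcx}

M\"uller and Scarsini \cite[Theorem 4.5]{MS01} proved that integrable random vectors with a common multivariate CI copula are ordered by $\leq_{dcx}$ if their marginals are in convex order. A Markov tree with CI edges need not be CI as a vector \cite[Example 6.5]{AR}. For this reason \cite[Theorem 3.5]{AR} assumes totally positive edge densities. That assumption can be avoided.

\begin{theorem}[Directionally convex comparison]\label{thm:dcx}
Let $X$ and $Y$ be Markov trees with integrable components and $X_n\leq_{cx}Y_n$ for all $n$. Assume that $(\tilde X,\tilde Y)$ satisfies a valid pattern. If all $B_{ij}$ are CI, or if all $C_{ij}$ are CI, then $X\leq_{dcx}Y$.
\end{theorem}

\section{Distributional robustness without positive dependence}\label{sec:robust}

The two-set inequality follows from common quantitative mixing assumptions. Put $s(a)=\sqrt{a(1-a)}$ and, for $\rho\in[0,1]$,
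\[
Q_\rho(a,b)=\min\{a,\ b,\ ab+\rho\,s(a)s(b)\}.
\]
For $\theta\geq1$, let $R_\theta(a,b)$ be the unique $c\in[ab,\min\{a,b\}]$ with $c(1-a-b+c)=\theta(a-c)(b-c)$. This is the Plackett copula \cite[Section 3.3.1]{Nelsen}.

The \emph{maximal correlation} of $(V,W)$ is the supremum of the correlations of square integrable functions of $V$ and of $W$. We say that $(V,W)$ has \emph{cross ratio at most} $\theta$ if it has a density $w$ with respect to a product of $\sigma$-finite measures such that
\begin{equation}\label{eq:cross}
w(x,y)\,w(x',y')\leq\theta\,w(x,y')\,w(x',y)\quad\text{for all }x,x',y,y'.
\end{equation}

\begin{theorem}[Bounds under mixing conditions]\label{thm:robust}
The functions $Q_\rho$ and $R_\theta$ are CI copulas. Let $X$ be a Markov tree with values in standard Borel spaces. For each edge $\{i,j\}$, assume one of the following:
\begin{enumerate}[(i)]
\item $(X_i,X_j)$ has maximal correlation at most $\rho_{ij}$, in which case we put $C_{ij}=Q_{\rho_{ij}}$;
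\item $(X_i,X_j)$ has cross ratio at most $\theta_{ij}$, in which case we put $C_{ij}=R_{\theta_{ij}}$.
\end{enumerate}
Let $U$ be the Markov tree with uniform marginals and edge copulas $C_{ij}$. Then, for all measurable real $g_n$,
\[
\big(g_n(X_n)\big)_{n\in N}\sm\big(q_{g_n(X_n)}(U_n)\big)_{n\in N}.
\]
The copulas $C_{ij}$ are optimal. If $X\sm V$ for every Markov tree $X$ with uniform marginals that obeys the given bounds, then the copula of $(V_i,V_j)$ is at least $C_{ij}$ on every edge.
\end{theorem}

If such a $V$ is itself a Markov tree that is SI along all arcs directed away from some root, then $U\sm V$ by Corollary \ref{cor:SI}. So $U$ is the least upper bound among Markov trees of this kind. For bounds on moment generating functions of Markov chains with a spectral gap, compare \cite{LP}.

\begin{example}[Non-monotone autoregression]
Let $X_{n+1}=m_n(X_n)+\varepsilon_{n+1}$, where the $\varepsilon_n$ are i.i.d.\ standard Laplace and independent of $X_0$. Let each $m_n$ be any measurable function with values in an interval of length $\delta$. Then $w(x,y)=\frac12e^{-|y-m_n(x)|}$ satisfies \eqref{eq:cross} with $\theta=e^{2\delta}$. Hence $X\sm(q_{X_n}(U_n))_n$ for the stationary Markov chain $U$ with copula $R_\theta$. By \eqref{eq:conseq}, this bounds partial sums and running maxima, although $X$ need not be SI along any arc.
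\end{example}

\section{Counterexamples}\label{sec:ex}

All marginals in this section are uniform. Call $k\colon(0,1)\to[0,1]$ \emph{admissible} if $\int_0^ak\geq a/2$ for all $a$, with equality at $a=1$. Let $G_k$ be the copula of the following pair $(V,W)$. The variable $V$ is uniform. Given $V$, the variable $W$ is uniform on $(0,\frac12)$ with probability $k(V)$, and uniform on $(\frac12,1)$ otherwise. Directly from this description:
\begin{itemize}
\item $V\up W$ and $G_k\geq\Pi$ for every admissible $k$;
\item $W\up V$ if $k$ is decreasing;
\item $G_k\leq G_{k'}$ if $\int_0^ak\leq\int_0^ak'$ for all $a$.
\end{itemize}
An edge with $C_{ij}=M$ always satisfies \eqref{eq:edge} and \hR. Thus an edge with $(B_{ij},C_{ij})=(G_k,M)$ satisfies all assumptions except possibly \hX{} on $(i,j)$, and this holds too if $k$ is decreasing.

We identify a vector of length $d$ with the step function on $d$ equal subintervals of $(0,1)$, and we use the admissible functions
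\[
\alpha=(1,0,1,0),\qquad\beta=(1,\tfrac12,\tfrac12,0),\qquad\gamma=(\tfrac12,1,0,\tfrac12),\qquad\eta=(1,0,1,1,0,0).
\]
Each example lives on a chain $0,\dots,d$ and satisfies \eqref{eq:edge}. It also satisfies \emph{every} instance of \hX, \hY, \hS, \hR{} other than \hR{} on $\{1,2\}$ and the exceptions listed. Recall here that \hS{} holds on an arc if \hX{} holds there or if $B_{ij}=C_{ij}$. Put $p_X=P(X_0\leq\frac12,X_d\leq\frac12)$, and define $p_Y$ likewise. In each case $p_X>p_Y$.

\begin{example}[Failure of (T1)]\label{ex:1}
Let $d=2$, $(B_{10},C_{10})=(G_\beta,M)$ and $B_{12}=C_{12}=G_\alpha$. The exceptions are \hX{} and \hY{} on $(1,2)$. We have $p_X=\int_0^1\alpha\beta=\frac38$ and $p_Y=\int_0^{1/2}\alpha=\frac14$.
\end{example}

\begin{example}[Failure of (T2)]\label{ex:2}
Let $d=2$, $B_{10}=B_{12}=\Pi$, $C_{10}=G_\alpha$ and $C_{12}=G_\gamma$. The exceptions are \hY{} on $(1,0)$ and $(1,2)$, and hence \hR{} on $\{0,1\}$. We have $p_X=\frac14$ and $p_Y=\int_0^1\alpha\gamma=\frac18$. Note that \eqref{eq:twoset} holds on both edges.
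\end{example}

\begin{example}[Failure of (T3)(a)]\label{ex:3}
Let $d=2$, $(B_{10},C_{10})=(G_\alpha,M)$ and $(B_{12},C_{12})=(G_\alpha,G_\beta)$. The exceptions are \hX{} on $(1,0)$ and $(1,2)$, and \hS{} on $(1,2)$. We have $p_X=\int_0^1\alpha^2=\frac12$ and $p_Y=\int_0^{1/2}\beta=\frac38$.
\end{example}

\begin{example}[Failure of (T3)(b)]\label{ex:4}
Let $d=3$ and $(B_{10},C_{10})=(B_{23},C_{23})=(G_\eta,M)$. Let $B_{12}=C_{12}$ be the CI copula of a pair whose components coincide outside $(\frac13,\frac23)$ and are conditionally independent and uniform inside this interval. The exceptions are \hX{} on $(1,0)$ and $(2,3)$. Since $\eta(X_1)=\eta(X_2)$ almost surely, $p_X=\frac12$, whereas $p_Y=\frac13+\frac1{12}=\frac5{12}$.
\end{example}

\begin{example}[Failure of (T3)(c)]\label{ex:5}
Let $d=3$, $(B_{10},C_{10})=(G_\beta,M)$ and $(B_{23},C_{23})=(G_\alpha,M)$. Let $B_{12}$ and $C_{12}$ have constant densities on the cells of the $4\times4$ grid, with cell masses
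\[
b=\frac1{48}\begin{pmatrix}4&3&3&2\\4&3&3&2\\4&1&5&2\\0&5&1&6\end{pmatrix},\qquad
c=\frac1{48}\begin{pmatrix}4&3&3&2\\4&3&3&2\\4&5&1&2\\0&1&5&6\end{pmatrix},
\]
where rows correspond to node $1$. The matrix $c-b$ is supported on a $2\times2$ block with positive diagonal, so $B_{12}\leq C_{12}$. The rows of $b$ increase stochastically, so $X_2\up X_1$. The columns of $c$ increase stochastically, so $Y_1\up Y_2$. The matrices differ by an exchange of two columns, so \hS{} holds on $(2,1)$. The exceptions are \hX{} on $(2,1)$ and $(2,3)$, and \hY{} on $(1,2)$. We have
\[
p_X=\sum_{r,r'}\beta_r\,b_{rr'}\,\alpha_{r'}=\frac{7+\frac72+\frac92}{48}=\frac{15}{48},\qquad p_Y=C_{12}(\tfrac12,\tfrac12)=\frac{14}{48}.
\]
\end{example}

\appendix

\section{Necessity of the conditions in Theorem \ref{thm:class}}\label{app:nec}

Suppose that one of (T1)--(T3) fails. We mark two or three edges on a path of $T$ and give them the copulas of one of the examples. Every other edge of $T$ receives $B_{ij}=C_{ij}=M$. Such an edge satisfies all assumptions and makes the variables at its endpoints equal. Extending counterexamples by comonotone links is an idea from \cite[Example 6.3]{AR}. The marked edges are chosen as follows.
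\begin{itemize}
\item If (T1) fails at $(i,j)$, choose a neighbor $h\neq j$ of $i$. Use Example \ref{ex:1} with $(i,h),(i,j)$ in the roles of $(1,0),(1,2)$.
\item If (T2) fails, use Example \ref{ex:2} with the two diverging arcs in the roles of $(1,0),(1,2)$.
\item If (T3)(a) fails, say $(k,l)\notin H_S$, use Example \ref{ex:3} with $(i,j),(k,l)$ in the roles of $(1,0),(1,2)$.
\item If (T3)(b) fails at an edge $e$, use Example \ref{ex:4} with $(i,j),e,(k,l)$ in the roles of $(1,0),\{1,2\},(2,3)$.
\item If (T3)(c) fails, say $j$ has a neighbor $h\neq i$ and $(j,i)\notin H_Y$, use Example \ref{ex:5} with $(j,h),(j,i),(k,l)$ in the roles of $(1,0),(1,2),(2,3)$.
\end{itemize}
In each case $H$ requires none of the exceptions of the example. For \hR{} this follows, except in the fourth case where it is assumed, because an edge with an arc outside $H_Y\cap H_S$ is not in $H_R$. So the resulting pair satisfies $H$. The two end nodes of the path give the strict inequality in Theorem \ref{thm:class}, and $H$ is not valid. \qed

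\section{Proofs}\label{app:proofs}

Every finite set of nodes lies in a finite subtree, and (T1)--(T3) pass to subtrees. We may therefore assume that $T$ is finite when proving comparisons.

\subsection{Auxiliary results}

The first two lemmas are a version of the conditioning argument in \cite{HP,AR}.

\begin{lemma}\label{lem:image}
Let $V\sm V'$ and let $\omega$ be independent of $V$ and of $V'$. Let $\phi_1,\dots,\phi_m$ be measurable and increasing in their first argument. Then, for any indices $n_1,\dots,n_m$,
\[
\big(\phi_r(V_{n_r},\omega)\big)_{r\leq m}\sm\big(\phi_r(V'_{n_r},\omega)\big)_{r\leq m}.
\]
\end{lemma}

\begin{proof}
For fixed $\omega$, the map $v\mapsto(\phi_r(v_{n_r},\omega))_r$ commutes with $\wedge$ and $\vee$. Its composition with a supermodular function is therefore supermodular. Now integrate over $\omega$. If $\phi_r(\cdot,\omega)$ is defined only on an open interval carrying $V_{n_r}$, first truncate its argument to compact subintervals and then use bounded convergence.
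\end{proof}

Let $Z$ be a Markov tree with uniform marginals that is SI along all arcs pointing away from a subtree $S$. The conditional quantile functions along these arcs can be chosen increasing in the conditioning variable. Composing them gives
\begin{equation}\label{eq:rep}
Z\eqd\big(\phi_n(Z_{\pi(n)},\omega)\big)_{n\in N}.
\end{equation}
Here $\pi(n)$ is the node of $S$ nearest to $n$, and $\omega$ is a vector of independent uniform variables, independent of $Z_S$. The $\phi_n$ are increasing in their first argument, depend only on the copulas of the edges outside $S$, and satisfy $\phi_n(z,\omega)=z$ for $n\in S$. Lemma \ref{lem:image} yields the following.

\begin{lemma}[Substitution]\label{lem:subst}
Let $Z$ and $Z'$ be Markov trees with uniform marginals and the same copulas on all edges outside a subtree $S$. If they are SI along all arcs pointing away from $S$, then $Z_S\sm Z'_S$ implies $Z\sm Z'$.
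\end{lemma}

The next lemma is a form of \cite[Theorem 1]{AR20}. We include a proof based on the greedy bound for supermodular functions; compare \cite{Lovasz}.

\begin{lemma}[One comonotone block]\label{lem:block}
Let $q_1,\dots,q_m$ be increasing. If $(W_0,W_r)\sm(V_0,q_r(V))$ for $r=1,\dots,m$, then $(W_0,W_1,\dots,W_m)\sm(V_0,q_1(V),\dots,q_m(V))$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:image} and (F3), we may round the last $m$ coordinates. So assume that $W=(W_1,\dots,W_m)$ and $q(V)=(q_1(V),\dots,q_m(V))$ take values in a product $L$ of finite subsets of $\R$. The values of $q(V)$ lie on a maximal chain $c_0<\dots<c_p$ of $L$. The step from $c_{\ell-1}$ to $c_\ell$ raises one coordinate $r_\ell$ to its next value $t_\ell$.

Let $f$ be bounded and supermodular. Then $d_\ell(u)=f(u,c_\ell)-f(u,c_{\ell-1})$ is increasing in $u$. We claim that
\begin{equation}\label{eq:greedy}
f(u,w)\leq f(u,c_0)+\sum_{\ell=1}^p d_\ell(u)\1\{w_{r_\ell}\geq t_\ell\}\qquad(w\in L),
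\end{equation}
with equality if $w$ is on the chain. Indeed, $f(u,w)-f(u,c_0)$ is the sum over $\ell$ of $f(u,w\wedge c_\ell)-f(u,w\wedge c_{\ell-1})$. This difference vanishes if $w_{r_\ell}<t_\ell$. Otherwise, $w\wedge c_\ell$ and $c_{\ell-1}$ have join $c_\ell$ and meet $w\wedge c_{\ell-1}$, so the difference is at most $d_\ell(u)$. For $w$ on the chain, the right side of \eqref{eq:greedy} telescopes to $f(u,w)$.

Each term on the right of \eqref{eq:greedy} is a supermodular function of $u$ and one coordinate of $w$. The assumption therefore gives $\E f(W_0,W)\leq\E f(V_0,q(V))$.
\end{proof}

The next construction produces the increasing rearrangement of a conditional distribution studied in \cite{AR21,SDS,AF}.

\begin{lemma}[Rearranged kernel]\label{lem:kernel}
Let $Z$ be a random element and $W$ a real random variable. Let $C$ be a copula that is concave in its first argument, and assume
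\[
P(Z\in A,W\leq t)\leq C\big(P(Z\in A),F_W(t)\big)\quad\text{for all measurable $A$ and all $t$}.
\]
Let $\psi(z,\cdot)$ be the conditional quantile function of $W$ given $Z=z$, and let $\psi^*(\cdot,v)$ be the quantile function of $\psi(Z,v)$. If $(V_0,V)$ has distribution function $C$ and $\xi$ is uniform and independent of $V_0$, then
\[
\big(V_0,\psi^*(V_0,\xi)\big)\sm\big(V_0,q_W(V)\big).
\]
\end{lemma}

\begin{proof}
Fix $t$, and put $k(z)=P(W\leq t\mid Z=z)$ and $m(v)=P(k(Z)\geq v)$. Since $\psi(z,v)\leq t$ if and only if $v\leq k(z)$, we have $\psi^*(u,v)\leq t$ if and only if $u\leq m(v)$. In particular, $\psi^*$ is jointly measurable, and
\[
J(a):=P\big(V_0\leq a,\ \psi^*(V_0,\xi)\leq t\big)=\int_0^1\min\{a,m(v)\}\,dv .
\]
For $a=1$ this equals $\E k(Z)=F_W(t)$, so the marginals agree.

For $a\in(0,1)$, choose a level $c$ and a $[0,1]$-valued function $g$ with $\E g(Z)=a$ such that $g=1$ on $\{k>c\}$ and $g=0$ on $\{k<c\}$. Then $\E[g(Z)\1\{k(Z)\geq v\}]=\min\{a,m(v)\}$ for every $v$. Hence
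\[
J(a)=\E[g(Z)k(Z)]=\int_0^1P\big(g(Z)>r,\,W\leq t\big)\,dr\leq\int_0^1C\big(P(g(Z)>r),F_W(t)\big)\,dr\leq C\big(a,F_W(t)\big),
\]
where the last step is Jensen's inequality. The right side equals $P(V_0\leq a,q_W(V)\leq t)$, and (F1) finishes the proof.
\end{proof}

\begin{lemma}[Reduction to uniform marginals]\label{lem:unif}
Assume \eqref{eq:edge}.
\begin{enumerate}[(a)]
\item We have $B_{ij}\leq C_{ij}$. Conditions \hX{} and \hY{} pass from $(X,Y)$ to $(\tilde X,\tilde Y)$.
\item If \hY{} and \hS{} hold on $(i,j)$, then
\begin{equation}\label{eq:oneset}
P(\tilde X_i\in A,\tilde X_j\leq b)\leq C_{ij}(\lambda(A),b)\quad\text{for all Borel $A\subseteq(0,1)$ and $b\in[0,1]$}.
\end{equation}
\item Condition \hR{} passes from $(X,Y)$ to $(\tilde X,\tilde Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequality $B_{ij}\leq C_{ij}$ follows from (F1), since both copulas arise from the same bilinear interpolation. For $b\in(0,1)$ and $t=q_{X_j}(b)$, the probability $P(\tilde X_j\leq b\mid\tilde X_i)$ is a convex combination of $P(X_j<t\mid X_i)$ and $P(X_j\leq t\mid X_i)$. The weights depend only on $b$ and $F_{X_j}=F_{Y_j}$, and the same formula holds for $Y$. As $X_i$ is an increasing function of $\tilde X_i$, this proves (a).

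Under \hY, inequality \eqref{eq:HLP} gives $P(\tilde X_i\in A,X_j\leq t)\leq P(\tilde Y_i\leq\lambda(A),Y_j\leq t)$. Taking left limits in $t$ and forming the same convex combination proves (b).

For (c), put $g(X_i)=P(\tilde X_i\in A\mid X_i)$ and $h(X_j)=P(\tilde X_j\in A'\mid X_j)$. By \eqref{eq:twoset} and Jensen's inequality in each argument,
\[
P(\tilde X_i\in A,\tilde X_j\in A')=\int_0^1\!\!\int_0^1P\big(g(X_i)>r,\,h(X_j)>r'\big)\,dr\,dr'\leq C_{ij}\big(\lambda(A),\lambda(A')\big).\qedhere
\]
\end{proof}

\subsection{Proofs of Section \ref{sec:intro}}

\begin{proof}[Proof of Theorem \ref{thm:rearr}]
To see that (ii) implies (i), apply (ii) to $g_1=-\1_A$ at node $i$ and $g_2=-\1_{A'}$ at node $j$, and compare the distribution functions at $(-1,-1)$.

For the converse we use induction on $|N|$, the statement being asserted for all finite lists of nodes and functions. For a single node it is (F2).

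Let $j$ be a leaf with neighbor $i$. Write the left vector in (ii) as $(\mathbf g,h_1(X_j),\dots,h_p(X_j))$, where $\mathbf g$ collects the coordinates belonging to nodes other than $j$. Write the right vector correspondingly as $(\mathbf g^*,h_1^*(U_j),\dots,h_p^*(U_j))$. If $p=0$, the induction hypothesis applies directly. Otherwise, let $\psi_r$ and $\psi_r^*$ be the functions of Lemma \ref{lem:kernel} for $Z=X_i$ and $W=h_r(X_j)$. Let $\xi$ be uniform and independent of $X$ and $U$. We claim that
\begin{align}
\big(\mathbf g,(h_r(X_j))_r\big)&\sm\big(\mathbf g,(\psi_r(X_i,\xi))_r\big)\label{eq:s1}\\
&\sm\big(\mathbf g^*,(\psi_r^*(U_i,\xi))_r\big)\label{eq:s2}\\
&\sm\big(\mathbf g^*,(h_r^*(U_j))_r\big).\label{eq:s3}
\end{align}

The conditional law of $X_j$ given $X_{T-j}$ depends only on $X_i$. So \eqref{eq:s1} is (F2), applied conditionally on $X_{T-j}$.

For \eqref{eq:s2}, fix $\xi=v$. Apply the induction hypothesis on $T-j$ to the functions in $\mathbf g$ together with the additional functions $\psi_1(\cdot,v),\dots,\psi_p(\cdot,v)$ at node $i$. Then integrate over $v$.

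For \eqref{eq:s3}, assumption (i) and Lemma \ref{lem:kernel} give $(U_i,\psi_r^*(U_i,\xi))\sm(U_i,h_r^*(U_j))$ for each $r$. Lemma \ref{lem:block} turns this into
\[
\big(U_i,(\psi_r^*(U_i,\xi))_r\big)\sm\big(U_i,(h_r^*(U_j))_r\big).
\]
All edge copulas of $U$ are CI. By \eqref{eq:rep} for the tree $T-j$ and $S=\{i\}$, we may represent every coordinate of $\mathbf g^*$ as a function of $(U_i,\omega)$ that is increasing in $U_i$. By the Markov property, $\omega$ can be taken independent of $(U_i,U_j,\xi)$. Lemma \ref{lem:image} now gives \eqref{eq:s3}.
\end{proof}

For Theorem \ref{thm:class} we treat two extreme situations separately and then combine them.

\begin{lemma}[Monotone case]\label{lem:mono}
Let $X$ and $Y$ have uniform marginals and satisfy a pattern $H$. If \textnormal{(T1)} holds and every pair of diverging arcs meets both $H_X$ and $H_Y$, then $X\sm Y$.
\end{lemma}

\begin{proof}
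We use induction on $|E|$. For one edge the claim is \eqref{eq:edge}. Let $|E|\geq2$.

There is an edge $e_X$ such that all arcs pointing away from $e_X$ belong to $H_X$. This is clear if $H_X$ contains all arcs. Otherwise, choose $(i,j)\notin H_X$ with a smallest head side, and put $e_X=\{i,j\}$. An arc pointing away from $e_X$ either diverges from $(i,j)$ or has a strictly smaller head side, and in both cases it belongs to $H_X$. Define $e_Y$ in the same way for $H_Y$.

Next, we split $T$ into subtrees $T_1$ and $T_2$, each containing an edge and having exactly one node in common, such that
\begin{equation}\label{eq:split}
\text{arcs pointing away from $T_1$ lie in $H_X$, and arcs pointing away from $T_2$ lie in $H_Y$.}
\end{equation}
If $e_X\neq e_Y$, any splitting with $e_X$ in $T_1$ and $e_Y$ in $T_2$ works. If $e_X=e_Y=\{v,w\}$, we may assume that $v$ is not a leaf. Let $T'$ be the subtree spanned by $v$ and the head side of $(v,w)$, and let $T''$ consist of the remaining edges. Apart from $(v,w)$, every arc pointing away from $T'$ or from $T''$ points away from $\{v,w\}$ and thus lies in $H_X\cap H_Y$. The arc $(v,w)$ points away from $T''$, and by (T1) it lies in $H_Y$ or in $H_X$. Take $(T_1,T_2)=(T',T'')$ in the first case and $(T_1,T_2)=(T'',T')$ in the second.

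Let $Z$ be the Markov tree with the copulas of $Y$ on $T_1$ and those of $X$ on $T_2$. By induction, $X_{T_1}\sm Y_{T_1}\eqd Z_{T_1}$ and $Z_{T_2}\eqd X_{T_2}\sm Y_{T_2}$. Lemma \ref{lem:subst} and \eqref{eq:split} give $X\sm Z\sm Y$.
\end{proof}

\begin{lemma}[Non-monotone case]\label{lem:core}
Let $X$ and $Y$ be Markov trees with uniform marginals on a finite tree $K$ with at least two edges. Let $K^\circ$ be the subtree of non-leaf nodes. Assume \hR{} on all edges of $K^\circ$. Assume \hY{} and \eqref{eq:oneset} on every arc whose head is a leaf. Then $X\sm Y$.
\end{lemma}

\begin{proof}
For a leaf $j$ with neighbor $i(j)$, let $\psi_j$ and $\psi_j^*$ be the functions of Lemma \ref{lem:kernel} for the pair $(X_{i(j)},X_j)$. Let the $\xi_j$ be i.i.d.\ uniform and independent of $X$ and $Y$. By the Markov property, $X\eqd(X_{K^\circ},(\psi_j(X_{i(j)},\xi_j))_j)$. Apply Theorem \ref{thm:rearr} on $K^\circ$ for fixed $(\xi_j)_j$, or (F2) if $K^\circ$ is a single node, and integrate. This gives
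\[
X\sm Z:=\big(Y_{K^\circ},(\psi_j^*(Y_{i(j)},\xi_j))_j\big).
\]
The family $Z$ is a Markov tree with uniform marginals, and $Z_j\up Z_{i(j)}$ for every leaf $j$. Lemma \ref{lem:kernel} gives $(Z_{i(j)},Z_j)\sm(Y_{i(j)},Y_j)$.

Now replace the copulas of $Z$ on the leaf edges by those of $Y$, one at a time. An arc pointing away from a leaf edge either lies in $K^\circ$ or ends in another leaf. Every intermediate Markov tree is SI along all such arcs. By Lemma \ref{lem:subst}, each replacement is an increase in $\sm$, so $Z\sm Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Necessity was shown in Appendix \ref{app:nec}. Assume (T1)--(T3), and let $(X,Y)$ satisfy $H$. By Lemma \ref{lem:image}, it suffices to prove $\tilde X\sm\tilde Y$. By Lemma \ref{lem:unif}, we may thus assume that the marginals are uniform, that \eqref{eq:edge} holds, that \hX, \hY, \hR{} hold on $H_X,H_Y,H_R$, and that \eqref{eq:oneset} holds on $H_Y\cap H_S$.

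Let $D$ be the set of arcs outside $H_X$ that diverge from some other arc outside $H_X$. If $D=\emptyset$, Lemma \ref{lem:mono} applies. Otherwise, let $K$ be the smallest subtree containing the edges of all arcs in $D$. It has at least two edges.

\emph{Step 1: every arc pointing away from $K$ belongs to $H_X$.} Fix two diverging arcs in $D$, and let $\sigma$ point away from $K$. The head side of $\sigma$ is connected and contains no node of $K$. It is therefore either contained in, or disjoint from, the head side of each of the two fixed arcs. These two head sides are disjoint, so $\sigma$ diverges from at least one of the fixed arcs. If $\sigma\notin H_X$, then $\sigma\in D$, which contradicts the definition of $K$.

\emph{Step 2: $X_K\sm Y_K$.} Let $j$ be a leaf of $K$ with neighbor $i$ in $K$. By minimality of $K$, one of the arcs on $\{i,j\}$ lies in $D$. The head side of $(j,i)$ contains all nodes of $K$ except $j$, so $(j,i)$ diverges from no arc of $K$. Hence $(i,j)\in D$.

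Any two such arcs into leaves of $K$ diverge. By (T1) and (T3)(a), they belong to $H_Y\cap H_S$. Every edge of $K^\circ$ lies on the path between the tails of two of them, so it belongs to $H_R$ by (T3)(b). Lemma \ref{lem:core} gives $X_K\sm Y_K$. Together with (T3)(c), we also obtain that
\begin{equation}\label{eq:KY}
\text{every arc of $K$ whose tail is not a leaf of $T$ belongs to $H_Y$.}
\end{equation}

\emph{Step 3: conclusion.} Let $Z$ be the Markov tree with the copulas of $Y$ on $K$ and those of $X$ elsewhere. Steps 1 and 2 and Lemma \ref{lem:subst} give $X\sm Z$.

The pair $(Z,Y)$ satisfies the pattern $(H_X',H_Y,\emptyset,\emptyset)$, where $H_X'$ agrees with $H_Y$ on $K$ and with $H_X$ outside $K$. This pattern inherits (T2), and it satisfies (T1) by \eqref{eq:KY}. Suppose that two arcs outside $H_X'$ diverge. Their tails are not leaves, so by \eqref{eq:KY} neither lies in $K$. By Step 1 neither points away from $K$. So both head sides contain $K$, a contradiction. Lemma \ref{lem:mono} now gives $Z\sm Y$.
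\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:SI}]
If $H_S=\emptyset$, then (T3) holds exactly when every pair of diverging arcs meets $H_X$. In the special case, (T1) holds by assumption. Every arc outside $H_X$ or outside $H_Y$ has the root in its head side, so no two such arcs diverge.
\end{proof}

\subsection{Proofs of Section \ref{sec:dcx}}

\begin{proof}[Proof of Theorem \ref{thm:dcx}]
Let $U$ be a Markov tree with uniform marginals and CI edge copulas. We first show
\begin{equation}\label{eq:dcx}
\big(q_{X_n}(U_n)\big)_n\leq_{dcx}\big(q_{Y_n}(U_n)\big)_n .
\end{equation}
By transitivity, it suffices to change the quantile function at a single node $i$. Use \eqref{eq:rep} with $S=\{i\}$. For almost every $\omega$, the two vectors to be compared are integrable and componentwise increasing functions of $U_i$, hence comonotone. Their $i$th marginals are in convex order, and their other marginals coincide. The comonotone copula is CI, so they are ordered by $\leq_{dcx}$ by the theorem of \cite{MS01} recalled in Section \ref{sec:dcx}. Integrating over $\omega$ proves \eqref{eq:dcx}.

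By assumption, $\tilde X\sm\tilde Y$. If all $C_{ij}$ are CI, then $X\sm(q_{X_n}(\tilde Y_n))_n\leq_{dcx}Y$ by Lemma \ref{lem:image} and \eqref{eq:dcx}. If all $B_{ij}$ are CI, then likewise $X\leq_{dcx}(q_{Y_n}(\tilde X_n))_n\sm Y$.
\end{proof}

\subsection{Proofs of Section \ref{sec:robust}}

\begin{proof}[Proof of Theorem \ref{thm:robust}]
\emph{$Q_\rho$ is a CI copula.} We have $Q_0=\Pi$ and $Q_1=M$, so let $0<\rho<1$. The function $Q_\rho$ has the boundary values of a copula. As a minimum of separately concave functions, it is concave in each argument. Since also $Q_\rho\leq M$, the slopes of $Q_\rho(\cdot,b)$ lie in $[0,1]$.

Put $x=\frac12\log\frac a{1-a}$, $y=\frac12\log\frac b{1-b}$ and $\tau=\log(1/\rho)$. Then $Q_\rho=b$ for $y\leq x-\tau$, $Q_\rho=a$ for $y\geq x+\tau$, and $Q_\rho=ab+\rho s(a)s(b)$ in between. Since $s'(a)=-\sinh x$, in the middle region
\[
\partial_b\partial_aQ_\rho=1+\rho\sinh x\sinh y\geq1-\tfrac\rho2\cosh(x-y)\geq\tfrac12 .
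\]
Thus, as $b$ grows, $\partial_aQ_\rho(a,b)$ is first $0$, then increases within $[0,1]$, and is finally $1$. Integrating in $a$ shows that $Q_\rho$ gives non-negative mass to rectangles.

\emph{$R_\theta$ is CI.} We have $R_1=\Pi$. For $\theta>1$, solving the defining equation gives
\[
2(\theta-1)R_\theta(a,b)=1+(\theta-1)(a+b)-\sqrt{\big((\theta-1)a+1-(\theta+1)b\big)^2+4\theta b(1-b)} .
\]
The square root is convex in $a$, and $R_\theta$ is symmetric.

\emph{The comparison.} Put $a=P(X_i\in A)$, $b=P(X_j\in A')$ and $c=P(X_i\in A,X_j\in A')$. In case (i), the correlation bound for the two indicators gives $c\leq ab+\rho_{ij}s(a)s(b)$, so $c\leq Q_{\rho_{ij}}(a,b)$. In case (ii), integrate \eqref{eq:cross} over $x\in A$, $y\in A'$, $x'\notin A$ and $y'\notin A'$ to get
\[
c(1-a-b+c)\leq\theta_{ij}(a-c)(b-c).
\]
For $c\in[ab,\min\{a,b\}]$, the left side increases and the right side decreases in $c$. Hence $c\leq R_{\theta_{ij}}(a,b)$. So \eqref{eq:twoset} holds on every edge, and Theorem \ref{thm:rearr} applies.

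\emph{Optimality.} Fix an edge $\{i,j\}$ and $a,b\in(0,1)$. Let $B_{ij}$ be the copula with $B_{ij}(a,b)=C_{ij}(a,b)$ whose density is constant on each of the four rectangles with corner $(a,b)$. Put $\Pi$ on all other edges. In case (i), the maximal correlation of $B_{ij}$ is $(C_{ij}(a,b)-ab)/(s(a)s(b))\leq\rho_{ij}$. In case (ii), its cross ratio is at most $\theta_{ij}$ by the definition of $R_{\theta_{ij}}$. The resulting Markov tree $X$ obeys all bounds, so $X\sm V$ gives $P(V_i\leq a,V_j\leq b)\geq C_{ij}(a,b)$.
\end{proof}

\end{document}
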